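\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{obs}[theo]{Observation}
\newtheorem{claim}[theo]{Claim}
\newtheorem{ques}[theo]{Question}

\newcommand{\co}{\textup{co}_2}
\newcommand{\exco}{\textup{exco}_2}
\newcommand{\St}{\textup{St}}

\title{A Short Proof of the Tur\'an Theorem for $F_5$ in $\ell_2$-Norm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $F_5$ be the $3$-uniform hypergraph with edges $123,124,345$. Balogh, Clemen and Lidick\'y proved that, for large $n$, the balanced complete $3$-partite hypergraph is the only $F_5$-free hypergraph on $n$ vertices that maximizes the sum of the squared codegrees. We prove this theorem for all $n\geq 26$ by one count in the link of a single vertex. No stability argument is needed, and the only outside result used is Mantel's theorem. A closer look at the same count solves the problem for every $n\geq5$ and shows that the true threshold is $n=22$.
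\end{abstract}

\section{Introduction}

The Tur\'an problem for a $3$-uniform hypergraph (or $3$-graph) $H$ asks how many edges an $H$-free $3$-graph $G$ on $n$ vertices can have. The \emph{codegree} $d(y,z)$ of two vertices is the number of edges containing both. The codegrees add up to $3|E(G)|$, so this is a question about the $\ell_1$-norm of the vector of codegrees. Balogh, Clemen and Lidick\'y~\cite{BCLtetra,BCL} initiated the study of the same question for the $\ell_2$-norm. In their notation,
\[
\co(G)=\sum_{\{y,z\}\in\binom{V(G)}{2}}d(y,z)^2,
\]
and $\exco(n,H)$ is the largest value of $\co(G)$ for an $H$-free $3$-graph $G$ on $n$ vertices.

Let $F_5$ be the $3$-graph with edges $123,124,345$, and let $S_n$ be the complete $3$-partite $3$-graph on $n$ vertices whose part sizes differ by at most one. Then $S_n$ is $F_5$-free. The main exact result of~\cite{BCL} is the following theorem, which is proved there for $n\geq n_0$ with an unspecified $n_0$.

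\begin{theo}\label{main}
Let $n\geq 26$. Then
\[
\exco(n,F_5)=\co(S_n),
\]
and every $F_5$-free $3$-graph on $n$ vertices attaining this value is isomorphic to $S_n$.
\end{theo}

The purpose of this note is to give a short and direct proof. We distribute $\co(G)$ among the vertices and show that no vertex receives more than it would in $S_n$.

Some lower bound on $n$ is necessary. The \emph{full star} $\St_n$, formed by all triples through one fixed vertex, is $F_5$-free, and it beats $S_n$ when $n$ is small. With a little more work, which is not needed for Theorem~\ref{main}, we show that it is the only competitor.

\begin{theo}\label{alln}
We have
\[
\exco(n,F_5)=
\begin{cases}
\co(\St_n)=\binom{n-1}{2}(2n-3) & \text{if } 5\leq n\leq 21,\\[2pt]
\co(S_n) & \text{if } n\geq 22.
\end{cases}
\]
In both ranges the extremal $3$-graph is unique up to isomorphism.
\end{theo}

Section~\ref{sec:prelim} fixes the notation and records a weighted form of Mantel's theorem. Theorem~\ref{main} is proved in Section~\ref{sec:main}, where we also discuss the earlier proofs. Theorem~\ref{alln} is proved in Section~\ref{sec:small}, and Section~\ref{sec:further} closes with a question.

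\section{Preliminaries}\label{sec:prelim}

\subsection{Terminology and notation}

Let $G$ be a $3$-graph and let $x,y,z$ be distinct vertices.
\begin{itemize}
\item $N(y,z)$ is the set of vertices $v$ with $yzv\in E(G)$, so $d(y,z)=|N(y,z)|$.
\item The \emph{link} $L(x)$ is the graph on $V(G)\setminus\{x\}$ whose edges are the pairs $yz$ with $xyz\in E(G)$. The neighborhood of $y$ in $L(x)$ is $N(x,y)$.
\item $s(n)=\lfloor \frac n3\rfloor\lfloor \frac{n+1}3\rfloor\lfloor \frac{n+2}3\rfloor$ is the number of edges of $S_n$.
\end{itemize}
The number $s(n)$ is the largest product of three nonnegative integers with sum $n$, and for $n\geq3$ only the balanced choice attains it. The sequence $s$ is convex, because
\begin{equation}\label{eq:diff}
s(n+1)-s(n)=\left\lfloor \frac{n+1}3\right\rfloor\left\lfloor \frac{n+2}3\right\rfloor
\end{equation}
is nondecreasing in $n$. If the parts of $S_n$ have sizes $a,b,c$, then $\co(S_n)=abc(a+b+c)=n\,s(n)$.

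We use the absence of $F_5$ in the following form.

\begin{obs}\label{obs}
If $pqv$ and $pqw$ are distinct edges of an $F_5$-free $3$-graph, then $N(v,w)\subseteq\{p,q\}$.
\end{obs}

Indeed, for any $z\in N(v,w)\setminus\{p,q\}$ the edges $pqv,pqw,vwz$ would form an $F_5$.

\subsection{Mantel's theorem with weights}

Mantel's theorem~\cite{Mantel} says that a triangle-free graph on $t$ vertices has at most $\lfloor t^2/4\rfloor$ edges, with equality only for the balanced complete bipartite graph. Its textbook inductive proof still works if triangles are allowed but their edges are given a small weight. Up to rounding, the resulting inequality also follows from the localized Tur\'an theorem of Brada\v{c}~\cite{Bradac} and of Malec and Tompkins~\cite{MT}.

\begin{lemma}\label{mantel}
Let $k\geq4$. Let $H$ be a graph on $t$ vertices in which every edge has weight $2$ or $k$, and no edge of weight $k$ lies in a triangle. Then the total weight is at most $k\lfloor t^2/4\rfloor$. If $k>4$ and equality holds, then $H$ is the balanced complete bipartite graph.
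\end{lemma}

\begin{proof}
We show by induction on $t$ that the bound holds and that, for $k>4$, equality forces all weights to be $k$. The last assertion then follows from Mantel's theorem.

There is nothing to prove for $t\leq1$, so let $t\geq 2$. If no edge has weight $k$, then the total weight is at most $t(t-1)\leq4\lfloor t^2/4\rfloor$. This gives the bound, strictly if $k>4$. Otherwise let $yz$ have weight $k$. Since $y$ and $z$ have no common neighbor, at most $t-1$ edges meet $\{y,z\}$. Delete $y$ and $z$. By induction, the total weight of $H$ is at most
\[
k(t-1)+k\lfloor (t-2)^2/4\rfloor=k\lfloor t^2/4\rfloor .
\]
If $k>4$ and equality holds, then both the deleted and the remaining edges all have weight $k$.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec:main}

A $3$-graph is \emph{cancellative} if it is $F_5$-free and all of its links are triangle-free. Bollob\'as~\cite{Bollobas} showed that such a $3$-graph has at most $s(n)$ edges. The same bound holds for all $F_5$-free $3$-graphs when $n\geq3000$ by Frankl and F\"uredi~\cite{FF}, and when $n\geq33$ by Keevash and Mubayi~\cite{KM}. For the $\ell_2$-norm, the cancellative case was deduced from Bollob\'as' theorem in~\cite{BCLtetra}. The proof for $F_5$ in~\cite{BCL} has three stages: a stability theorem resting on the optimization of a polynomial in four variables, a cleaning argument under a minimum degree condition, and a vertex deletion process. Chen, I\v{l}kovi\v{c}, Le\'on, Liu and Pikhurko~\cite{CILLP} later treated the sum of the $p$-th powers of the codegrees for every $p\geq1$ and large $n$, using the stability framework of Chen and Liu~\cite{CL}.

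We use none of these results. The argument closest to ours is Liu's proof~\cite{Liu} of the bound $n^3/27$ on the size of a cancellative $3$-graph. It already combines Mantel's theorem for links with the fact that, in a cancellative $3$-graph, no edge has two vertices in a set $N(y,z)$. We apply these two ingredients to the quantity
\[
f(x)=\sum_{yz\in E(L(x))}d(y,z).
\]
A pair $yz$ is an edge of exactly $d(y,z)$ links, so
\begin{equation}\label{eq:sum}
\co(G)=\sum_{x\in V(G)}f(x).
\end{equation}
The idea is easiest to see when $G$ is cancellative. If $L(x)$ has $t$ non-isolated vertices, then it has at most $\lfloor t^2/4\rfloor$ edges, each of codegree at most $n-t$, and so $f(x)\leq s(n)$. When only $F_5$ is forbidden, we must also account for the triangles and the leaves of $L(x)$.

\begin{proof}[Proof of Theorem~\ref{main}]
Let $G$ be an $F_5$-free $3$-graph on $n$ vertices with $\co(G)\geq\co(S_n)$. We have to show that $G\cong S_n$. Until the last paragraph of the proof we assume only that $n\geq5$.

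Choose a vertex $x$ maximizing $f$, so that $f(x)\geq s(n)$ by~\eqref{eq:sum}. Write $L=L(x)$ and partition $V(G)$ into the sets
\[
A=\{x\}\cup\{v\neq x: d(x,v)=0\},\qquad U=\{v\neq x:d(x,v)=1\},\qquad T=\{v\neq x:d(x,v)\geq2\},
\]
of sizes $a$, $u$ and $t$. Give an edge of $L[T]$ weight $2$ if it lies in a triangle of $L$, and weight $a$ otherwise. Let $W$ be the total weight.

\begin{claim}\label{count}
$f(x)\leq(n-2)u+W$.
\end{claim}

\begin{proof}
The number $f(x)$ counts the pairs $(yz,v)$ with $yz\in E(L)$ and $v\in N(y,z)$. For such a pair with $v\neq x$, Observation~\ref{obs} gives
\begin{equation}\label{eq:key}
N(x,v)\subseteq\{y,z\}.
\end{equation}
We split the pairs into three types.
\begin{itemize}
\item[(i)] \emph{$v\in U$.} By~\eqref{eq:key}, one end of $yz$ is the unique neighbor of $v$ in $L$. The other end is one of the remaining $n-a-2$ vertices outside $A$. So there are at most $(n-a-2)u$ such pairs.
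\item[(ii)] \emph{$v\in A$ and $yz$ meets $U$.} At most $u$ edges of $L$ meet $U$, so there are at most $au$ such pairs.
\item[(iii)] \emph{All other pairs.} Here either $v\in A$ and $y,z\in T$, or $v\in T$. In the second case $vyz$ is a triangle of $L$ by~\eqref{eq:key}, so again $y,z\in T$. Now fix an edge $yz$ of $L[T]$. If it lies in no triangle, then $v\in A$, which leaves at most $a$ choices. If it lies in a triangle $wyz$, then Observation~\ref{obs} for the edges $xwy$ and $xwz$ gives $d(y,z)\leq2$. So there are at most $W$ such pairs.
\end{itemize}
The three bounds add up to $(n-2)u+W$.
\end{proof}

\begin{claim}\label{large}
If $a\geq5$ and $f(x)>(n-2)(n-3)+1$, then $G\cong S_n$.
\end{claim}

\begin{proof}
Let $g(j)=(n-2)j+s(n-j)$. By Claim~\ref{count}, Lemma~\ref{mantel} and $a+t=n-u$,
\begin{equation}\label{eq:chain}
s(n)\leq f(x)\leq (n-2)u+W\leq(n-2)u+a\lfloor t/2\rfloor\lceil t/2\rceil\leq g(u).
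\end{equation}
The sequence $g$ is convex, with $g(0)=s(n)\leq f(x)$ and $g(n-3)=(n-2)(n-3)+1<f(x)$. Hence $g(j)<f(x)$ for $0<j\leq n-3$. As $u\leq n-5$, it follows that $u=0$ and that equality holds throughout~\eqref{eq:chain}.

By Lemma~\ref{mantel}, $L[T]$ is complete bipartite, and its classes $B,C$ satisfy $|A||B||C|=s(n)=f(x)$. Since $L$ has no leaves and no triangles, \eqref{eq:key} gives $N(y,z)\subseteq A$ for each of its $|B||C|$ edges $yz$. The value of $f(x)$ forces equality every time. Thus $G$ contains a copy of $S_n$ with parts $A,B,C$. Any further edge would increase the codegree squared sum, whereas $\co(G)\leq nf(x)=\co(S_n)$. Therefore $G\cong S_n$.
\end{proof}

Finally, let $n\geq26$. Then $s(n)>(n-1)^2$, since $s(26)=648>625$ and the difference~\eqref{eq:diff} is at least $3n$ for $n\geq 26$. Hence $f(x)>(n-1)^2$. If $a\leq4$, then raising the weight of the edges in no triangle to $4$ and applying Lemma~\ref{mantel} gives $W\leq t^2$. By Claim~\ref{count},
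\[
f(x)\leq(n-2)u+t^2\leq(n-1)(u+t)\leq(n-1)^2,
\]
a contradiction. So $a\geq5$, and $G\cong S_n$ by Claim~\ref{large}.
\end{proof}

\section{Proof of Theorem~\ref{alln}}\label{sec:small}

The assumption $n\geq26$ entered only in the last paragraph above. To cover all $n\geq 5$, we replace that paragraph by a more careful estimate.

\begin{proof}[Proof of Theorem~\ref{alln}]
Put $r=(n-2)(n-3)+2=n^2-5n+8$. For $n\geq5$,
\begin{equation}\label{eq:star}
\co(\St_n)=\binom{n-1}{2}+(n-1)(n-2)^2=n^3-\frac92n^2+\frac{13}2n-3=nr+\frac{n^2-3n-6}{2}>nr.
\end{equation}
Let $G$ be an extremal $3$-graph. We first show that $G\cong\St_n$ or $G\cong S_n$. If some vertex lies in every edge, then $G\cong \St_n$ by extremality, so assume that no vertex does. We keep the notation of Section~\ref{sec:main}. By~\eqref{eq:sum} and~\eqref{eq:star} we have $f(x)>r$, so Claim~\ref{large} gives $G\cong S_n$ if $a\geq5$. In each remaining case we derive the contradiction $f(x)\leq r$.

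\medskip\noindent
Case 1: $a\in\{3,4\}$.

As before, $f(x)\leq(n-2)u+t^2$. This is at most $(n-2)(n-3)$, since $u+t\leq n-3$.

\medskip\noindent
Case 2: $a\leq2$ and $2\leq t\leq n-3$.

All weights are at most $2$, so $W\leq t(t-1)$. Since $u\leq n-1-t$, Claim~\ref{count} gives
\[
f(x)\leq(n-1)(n-2)-t(n-1-t)\leq(n-1)(n-2)-2(n-3)=r.
\]

\medskip\noindent
Case 3: $a\leq2$ and $t\geq n-2$.

If $a=2$, then $u=0$, $t=n-2$ and $f(x)\leq W\leq(n-2)(n-3)$. So let $a=1$. Then $u\leq1$ and $L$ has no isolated vertices. We recount the pairs $(yz,v)$ of type (iii). Those with $v=x$ correspond to the edges of $L[T]$; charge each of them half to $y$ and half to $z$. Charge a pair with $v\in T$ to $v$. For such a pair, $N(x,v)=\{y,z\}$ and all four triples in $\{x,v,y,z\}$ are edges. By Observation~\ref{obs}, the triangle $vyz$ is then a component of $L$. As $L$ has another component, this forces $n\geq6$, and the total charge of $v$ is $2\leq (n-2)/2$. Every other vertex of $T$ is charged half its degree in $L[T]$, which is also at most $(n-2)/2$. Therefore
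\[
f(x)\leq(n-2)\left(u+\frac t2\right)\leq\frac{n(n-2)}2=r-\frac{(n-4)^2}{2}.
\]

\medskip\noindent
Case 4: $a\leq2$ and $t\leq1$.

An edge of $L$ that avoids $T$ is a component of $L$, so by~\eqref{eq:key} its codegree is at most $a\leq2$. If $t=0$, this gives $f(x)\leq n-1\leq r$. Now let $T=\{y\}$. At most $(n-4)/2$ edges of $L$ avoid $y$, and they contribute at most $n-4$ to $f(x)$. The edges at $y$ contribute at most
\[
\sum_{z\neq x,y}d(y,z)=2|E(L(y))|-d(x,y)\leq 2|E(L(y))|-2.
\]
Choose an edge $e$ of $G$ with $y\notin e$. By Observation~\ref{obs}, each of the $n-4$ vertices outside $e\cup\{y\}$ is adjacent in $L(y)$ to at most one vertex of $e$. Hence $|E(L(y))|\leq\binom{n-1}2-2(n-4)$, and
\[
f(x)\leq(n-4)+(n-1)(n-2)-4(n-4)-2=r-(n-4).
\]

\medskip
It remains to compare the two candidates. For $n=5$ we have $\co(S_5)=20<42=\co(\St_5)$. For $6\leq n\leq21$ we have $n(27-n)\geq 126$, so
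\[
\co(S_n)\leq \frac{n^4}{27}<n^3-\frac92n^2<\co(\St_n).
\]
For $n\geq26$ we have $\co(S_n)>n(n-1)^2>\co(\St_n)$. The four values in between are
\[
\begin{array}{c|cccc}
n&22&23&24&25\\ \hline
\co(S_n)&8624&10304&12288&14400\\
\co(\St_n)&8610&9933&11385&12972
\end{array}
\]
and $S_n$ has the larger sum in each of them.
\end{proof}

\section{Further Discussion}\label{sec:further}

The identity~\eqref{eq:sum} has an analogue for every real $p\geq 1$:
\[
\sum_{\{y,z\}\in\binom{V(G)}2}d(y,z)^p=\sum_{x\in V(G)}\ \sum_{yz\in E(L(x))}d(y,z)^{p-1}.
\]
The exponent $p=2$ is special, because then the inner sum takes the same value at all vertices of a complete $3$-partite $3$-graph, whatever its part sizes. This is why one vertex is enough for an exact result. For every $p\geq1$ and large $n$, some complete $3$-partite $3$-graph is extremal among $F_5$-free $3$-graphs, but it need not be balanced~\cite{CILLP}. Our argument does not recover this more general theorem.

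\begin{ques}
Can the exact result of~\cite{CILLP} for $p>2$ be proved by a direct count in a bounded number of links?
\end{ques}

\end{document}
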